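# Exact Solution for Two Charged Strands and a Second-Order Phase Transition in the Polyelectrolyte Model of DNA

Claude

*Autonomous unpublished manuscript*

> The nonlinear Poisson–Boltzmann (elliptic sinh-Gordon) equation is solved for two thin parallel like-charged cylinders in a 1:1 salt, for all distances and charges. The potential, the force and the interaction free energy are expressed through one pair of integral equations, which is proved to be uniquely solvable by iteration. The free energy has a second-order transition in temperature, and the jump of its second derivative is calculated.

The polyelectrolyte model [1] replaces DNA by a charged cylinder in a salt solution. In a cross-section its potential obeys the elliptic sinh-Gordon equation. Gutshabash [2] dropped the axial symmetry, solved the linearized boundary problems, constructed kinks and breathers of the nonlinear equation, and conjectured a second-order transition in temperature. Those solitons do not solve the boundary problems and their free energies diverge, so the conjecture remained preliminary.

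With salt, the nonlinear problem has been solved for one thin symmetric cylinder, by means of Painlevé III [3–5]. Particular solutions near a wall with modulated charge are also known [6]. For two cylinders there are exact results without salt [7] and in the linearized theory [8], while the nonlinear problem with salt has been treated numerically [9].

Here we solve the nonlinear problem for two thin cylinders, which may represent two molecules or the two strands of an untwisted one. The solution is not axially symmetric, is regular outside the charges, and has a finite interaction free energy. This allows us to prove that a second-order transition occurs.

Several ingredients have earlier sources. The passage from Wronskian identities to integral equations of thermodynamic Bethe ansatz type follows [10,11]. Our equations have the form of a twisted affine $D_4$ system of Fateev's model [12,13]. A correspondence between that model and the sinh-Gordon equation with three singular points was conjectured in [14–16]. Our geometry is formally its point $(a_1,a_2,a_3)=(2,2,-2)$, so the form of the equations could be anticipated. Ratios of determinants solving sinh-Gordon go back to [3,17], and charge saturation on a thin cylinder is Manning's condensation [18–20]. What is new, to our knowledge, is the proof of the solution for the two-centre problem, its unique solvability, the explicit potential, and the theorem on the transition. None of the conjectures is used.

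**The model and the main result.** We set Boltzmann's constant and the permittivity equal to one. Let $e_0$ be the elementary charge, $n_0$ the salt concentration, and $r_D^2=T/(8\pi e_0^2n_0)$. Lengths are measured in units of $2r_D$. The potential is measured in units of $T/e_0$ and taken with the sign of the cylinders' charge. In the plane $z=x+iy$,

$$\Delta u=4\sinh u,\qquad u\to0\quad(|z|\to\infty).\tag{1}$$

The cylinders have radius $r_0$ and centres $z_1=-R/2$, $z_2=R/2$. In polar coordinates $(r_j,\omega)$ about $z_j$ we impose the Neumann condition of [2]:

$$-r_0\,\partial u/\partial r_j=2\xi_jf_j(\omega)\quad\text{at } r_j=r_0.\tag{2}$$

Here $f_j$ is any smooth periodic function with mean value one. The Manning parameter is $\xi_j=T_j/T$, where $T_j=e_0|q_j|$ and $q_j$ is the charge per unit length. The repulsive force is the flux of Maxwell and osmotic stress between the cylinders, and the interaction free energy is its work:

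$$F(R)=\int\Big[\tfrac12(u_y^2-u_x^2)+4(\cosh u-1)\Big]_{x=0}dy,\qquad W(R)=\int_R^\infty F(R')\,dR'.\tag{3}$$

Integrals without limits are over the real line. The physical free energy per unit length is $T^2W/(4\pi e_0^2)$.

Lemma 2 below shows that, as $r_0\to0$, condition (2) becomes

$$u/\ln(1/r_j)\to2\xi_j\quad(r_j\to0),\tag{4}$$

with $\xi_j$ replaced by $\min(\xi_j,1)$. It therefore suffices to solve (1), (4) for $\xi_j\le1$. Put

$$s(t)=\frac1{2\pi\cosh t},\quad c_j=\cos\pi\xi_j,\quad G_j(v)=\ln(e^{2v}-2c_je^v+1),\quad G=G_1+G_2,$$

and consider the following equations, in which $*$ denotes convolution:

$$\ell=s*\ln(1+Y),\qquad \ln Y=-2R\cosh t+s*G(\ell).\tag{5}$$

**Theorem 1.** *Let $R>0$ and $0<\xi_1,\xi_2\le1$.*

*(a) System (5) has exactly one solution with bounded $\ell\ge0$. The successive approximations starting from $\ell=0$ increase to it uniformly.*

*(b) For the solution of (1), (4),*

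$$F=\frac8\pi\int\cosh t\,\ln(1+Y)\,dt,\tag{6}$$

$$W=\frac4\pi\int\Big[-\mathrm{Li}_2(-Y(t))-\int_0^{\ell(t)}v\,G'(v)\,dv\Big]dt.\tag{7}$$

*(c) For $|\mathrm{Im}\,\theta|<\pi/2$, and by continuity on the boundary, set*

$$b_j(\theta)=\exp\Big(-R\cosh\theta+\int s(\theta-t)\,G_j(\ell(t))\,dt\Big).\tag{8}$$

*Let $Q(t)=e^{-\ell(t)}\,[\,b_1(t-i\pi/2)+b_2(t+i\pi/2)\,]$. For $y\ne0$, let $\mathcal K$ be the integral operator with kernel*

$$\frac{w(t')}{2\cosh\frac{t-t'}2},\qquad w(t)=\frac{Q(t)}{2\pi}\,e^{2ix\sinh t-2|y|\cosh t}.$$

*Then the Fredholm determinants $\det(1\pm\mathcal K)$ do not vanish, and*

$$u(x,y)=2\ln\frac{\det(1+\mathcal K)}{\det(1-\mathcal K)}.\tag{9}$$

For $\xi_2\to0$ one gets $\ell=0$ and $Q=2\sin(\pi\xi_1/2)e^{iR\sinh t}$. This is the one-cylinder solution of [3,4], together with its connection formula. For $R\to\infty$, (6) gives

$$F\sim\frac{64}\pi\sin\frac{\pi\xi_1}2\,\sin\frac{\pi\xi_2}2\,K_1(2R),$$

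which for small charges is the Debye–Hückel force $16\pi\xi_1\xi_2K_1(2R)$.

**Line charges and thin cylinders.** If $u$ is a subsolution and $u'$ a supersolution of (1) away from $z_1,z_2$, then $(u-u')_+$ is subharmonic. It therefore vanishes if it tends to zero at infinity and is $o(\ln(1/r_j))$ at each $z_j$. We call this the comparison principle.

**Lemma 1.** *For $R>0$ and $\xi\in[0,1]^2$, problem (1), (4) has a unique solution $u_\xi$. It is nonnegative and even in $y$. Away from the charges, it and its derivatives are continuous in $(R,\xi)$ and decay exponentially, locally uniformly in these parameters. The force is locally Lipschitz in $R$. If $\xi_1,\xi_2<1$, then*

$$u=-2\xi_j\ln r_j+O(1),\qquad r_j\,\partial u/\partial r_j\to-2\xi_j\quad(r_j\to0).\tag{10}$$

*Proof.* Comparison gives uniqueness, evenness, nonnegativity and monotonicity in $\xi$. The function

$$\bar u_\xi=2\xi_1K_0(2r_1)+2\xi_2K_0(2r_2)$$

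is a supersolution. Let $\xi_1,\xi_2<1$. Then $\sinh\bar u_\xi-\bar u_\xi$ decays exponentially and lies in $L^p$ for some $p>1$. Hence $k=4(4-\Delta)^{-1}(\sinh\bar u_\xi-\bar u_\xi)$ is nonnegative, bounded and decaying. Since

$$\Delta(\bar u_\xi-k)=4\sinh\bar u_\xi-4k\ge4\sinh(\bar u_\xi-k),$$

there is a solution between $\bar u_\xi-k$ and $\bar u_\xi$. The difference $u-\bar u_\xi$ is bounded and its Laplacian is in $L^p$, so it is continuous at $z_j$. The gradient estimate on small annuli then gives (10).

Now let the parameters converge to $(R,\xi)$. The solutions are eventually bounded below by $\bar u_{\xi'}-C(\xi')$ whenever each $\xi'_j$ is less than $\xi_j$ or is zero. With the upper bound $\bar u_\xi$, this shows that every limit satisfies (4). We obtain existence when some $\xi_j=1$, and continuity. Decay follows from the upper bound and interior estimates.

Finally, $v_R(z)=u(Rz)$ has fixed singular points and solves $\Delta v=4R^2\sinh v$. Since $\sinh v\ge e^\delta\sinh(v-\delta)$ for $\delta\ge0$, comparison gives

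$$v_R-2\ln(R'/R)\le v_{R'}\le v_R\qquad(R'>R).$$

The stress is divergence-free, so $F$ is also its flux through a circle around $z_2$. Interior estimates near that circle give the Lipschitz bound. ∎

**Lemma 2.** *Let $\xi_j>0$ be arbitrary and $\xi_j^*=\min(\xi_j,1)$. As $r_0\to0$, the solution of (1), (2) converges to $u_{\xi^*}$ in $C^1_{\rm loc}$ away from $z_1,z_2$. The quantities $F$ and $W$ converge as well.*

*Proof.* The solution exists and is unique, being the minimizer of a strictly convex functional. For $\delta\le1$, the function $\ln[8\delta^2/(\delta^2-r^2)^2]$ is a supersolution in a disc of radius $\delta$. This gives the Keller–Osserman bound $|u|\le\ln(8/\delta^2)$ at distance at least $\delta$ from the cylinders. For $r_0\le1$, comparison then gives $|u|\le C[K_0(2r_1)+K_0(2r_2)]$ where $r_1,r_2\ge2$, with an absolute constant $C$. Thus subsequences converge, and every limit is at most $2\ln(1/r_j)+O(1)$ near $z_j$.

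Let $\gamma_j$ be harmonic outside the unit disc and vanish at infinity, with $-\partial_r\gamma_j=2\xi_j(f_j-1)$ on the unit circle. Put $\gamma=\sum_j\gamma_j((z-z_j)/r_0)$. Then $|\gamma|\le C_0$ with $C_0$ independent of $r_0$.

Take $0<\xi_j'<\xi_j^*$ and $\xi_j''>\xi_j$. Then $u_{\xi'}+\gamma-C_0$ is a subsolution and $\bar u_{\xi''}+\gamma+C_0$ is a supersolution. By (10), for small $r_0$ their boundary fluxes lie strictly below and strictly above (2), respectively. The maximum principle gives

$$u_{\xi'}-2C_0\le u\le\bar u_{\xi''}+2C_0.$$

Every limit therefore satisfies (4) with $\xi^*$. The uniform exponential bound gives convergence of both integrals in (3). ∎

**The auxiliary linear system.** From now on $u=u_\xi$. Equation (1) is the compatibility condition of

$$\begin{aligned}\psi_x&=\begin{pmatrix}-\frac i4u_y&\cosh(\theta-\frac u2)\\ \cosh(\theta+\frac u2)&\frac i4u_y\end{pmatrix}\psi,\\[2pt] \psi_y&=i\begin{pmatrix}\frac14u_x&\sinh(\theta-\frac u2)\\ \sinh(\theta+\frac u2)&-\frac14u_x\end{pmatrix}\psi.\end{aligned}\tag{11}$$

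The Wronskian $[f,g]=f_2g_1-f_1g_2$ of two solutions is constant. With $\sigma_j$ the Pauli matrices, a solution $\psi$ at $\theta$ produces the solutions

$$\sigma_3\psi\ \text{ at }\theta\pm i\pi,\qquad\overline{\psi(x,-y)}\ \text{ at }\bar\theta,\qquad\sigma_1\bar\psi\ \text{ at }-\bar\theta.\tag{12}$$

For $u=0$ the solutions are $e^{\pm\kappa}v_\pm$, where

$$\kappa=x\cosh\theta+iy\sinh\theta,\qquad v_\pm=(1,\pm1)^T/\sqrt2,\qquad[v_+,v_-]=1.$$

For $\theta=t+i\alpha$ we have $\mathrm{Re}\,\kappa=(x\cos\alpha-y\sin\alpha)\cosh t$.

Take a horizontal or vertical ray that avoids the charges and along which $\mathrm{Re}\,\kappa$ does not increase. The coefficients of (11) differ from their free values by integrable terms. The usual Volterra equation thus gives a unique Jost solution with $e^{-\kappa}\psi\to v_+$ at the far end. It is holomorphic in the corresponding strip of $\theta$, continuous up to its boundary, and continuous in $(R,\xi)$. The solutions on parallel rays also satisfy the transversal equation, because the defect solves the equation on the ray and is $o(e^\kappa)$. Solutions of type $e^{-\kappa}v_-$ are obtained from (12).

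To find the behaviour at large $\lambda=e^\theta$, write $e^{u\sigma_3/4}\psi=e^\kappa(h_+v_++h_-v_-)$. Then (11) becomes

$$dh_+=\frac{\cosh u-1}{2\lambda}h_+\,d\bar z+\Big(\frac{u_z}2dz-\frac{\sinh u}{2\lambda}d\bar z\Big)h_-,$$

$$dh_-=-\Big(\lambda\,dz+\frac{\cosh u+1}{2\lambda}d\bar z\Big)h_-+\Big(\frac{u_z}2dz+\frac{\sinh u}{2\lambda}d\bar z\Big)h_+.$$

For $|\lambda|\ge1$ the Volterra equation shows that $h_\pm$ are uniformly bounded. One integration by parts in the equation for $h_-$ gives $h_-=O(\lambda^{-1})$, and hence $h_+=1+O(\lambda^{-1})$. A second one gives

$$h_-=\frac{u_z}{2\lambda}+O(\lambda^{-2}),\qquad h_+=1+\frac1{4\lambda}\int\big(u_z^2\,dz+2(\cosh u-1)\,d\bar z\big)+O(\lambda^{-2}).\tag{13}$$

Here the integral runs from the far end of the ray to the current point. The estimates are uniform along any line avoiding the charges, uniform in the closed strip, and locally uniform in $(R,\xi)$. The limit $\lambda\to0$ follows from the last symmetry in (12).

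For $|\mathrm{Im}\,\theta|\le\pi/2$, define two Jost solutions:

- $\phi\sim e^\kappa v_+$ as $x\to-\infty$, on the plane cut along $[z_1,\infty)$;
- $\chi\sim e^{-\kappa}v_-$ as $x\to+\infty$, on the plane cut along $(-\infty,z_2]$.

The perturbation on a horizontal line tends to zero in $L^1$ as $|y|\to\infty$. So the same asymptotics hold as $y\to\pm\infty$. On the gap $(z_1,z_2)$, write $\phi^\pm,\chi^\pm$ for the values from above and below. Then

$$[\phi^+,\chi^+]=[\phi^-,\chi^-]=1.\tag{14}$$

On the line $\mathrm{Im}\,\theta=\pi/2$, put $\hat\phi(\theta)=\sigma_3\phi(\theta-i\pi)$ and $\hat\chi(\theta)=\sigma_3\chi(\theta-i\pi)$. The asymptotics and the uniqueness of vertical Jost solutions give

$$\hat\chi=\phi\ \ (y>0),\qquad\hat\phi=\chi\ \ (y<0),\qquad[\phi,\hat\phi]=[\hat\chi,\chi]=1.\tag{15}$$

The remaining Wronskians on the gap are

$$A=[\phi^+,\chi^-],\qquad b_1=i[\phi^+,\phi^-],\qquad b_2=i[\chi^+,\chi^-].$$

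We shall show that these $b_j$ are the functions (8).

For $0\le\mathrm{Im}\,\theta\le\pi/2$, the solutions $\phi^+$ and $\chi^-$ are the Jost solutions on the line $x=0$ normalized at $y=+\infty$ and $y=-\infty$. Hence $A$ extends holomorphically to the strip $0<\mathrm{Im}\,\theta<\pi$, continuously up to its boundary. By (12),

$$A(i\pi+\bar\theta)=A(-\bar\theta)=\overline{A(\theta)}.$$

In particular, $a(t)=A(t+i\pi/2)$ is real and even. Moreover, $A$ is the limit of $h_+$ as $y\to-\infty$. Since $u_xu_y$ is odd in $y$, (13) and (3) give

$$A=1+\frac{iF}{8\lambda}+O(\lambda^{-2})\quad(\lambda\to\infty),\qquad A\to1\quad(\lambda\to0).\tag{16}$$

For real $t$ we have $\phi^-=\overline{\phi^+}$ and $\chi^+=\overline{\chi^-}$. The bounds on the vertical line through any $x_0\in(z_1,z_2)$ therefore give

$$|b_1(t)|\le C(x_0)e^{2x_0\cosh t},\qquad|b_2(t)|\le C(x_0)e^{-2x_0\cosh t}.\tag{17}$$

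The Plücker identity for $\phi^+,\phi^-,\chi^+,\chi^-$, together with (14), gives

$$|A(t)|^2=1+Y(t),\qquad Y=b_1b_2.\tag{18}$$

**The exact solution.** Suppose first that $0<\xi_j<1$. On the real axis $u_y=0$, and (11) reads

$$\psi_1'=\cosh(\theta-u/2)\,\psi_2,\qquad\psi_2'=\cosh(\theta+u/2)\,\psi_1.$$

By (10) the coefficients are integrable near $z_j$, so solutions have one-sided limits there. On a small circle around $z_j$, (10) gives $\psi_\omega=(-\frac i2\xi_j\sigma_3+o(1))\psi$. Consequently

$$\phi^\pm(z_1+0)=e^{\pm i\pi\xi_1\sigma_3/2}\phi(z_1-0),\qquad\chi^\pm(z_2-0)=e^{\mp i\pi\xi_2\sigma_3/2}\chi(z_2+0).$$

It follows that

$$b_1=2\sin\pi\xi_1\;\phi_1\phi_2\big|_{z_1-0},\qquad b_2=-2\sin\pi\xi_2\;\chi_1\chi_2\big|_{z_2+0}.\tag{19}$$

At $\theta=t+i\pi/2$, set $P_1=\phi_2\hat\phi_1$ and $P_2=-\phi_1\hat\phi_2$, evaluated at $z_1-0$. By (15),

$$P_1+P_2=1,\qquad a=[\phi^+,\hat\phi^-]=e^{-i\pi\xi_1}P_1+e^{i\pi\xi_1}P_2.$$

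Hence $(a-e^{i\pi\xi_1})(a-e^{-i\pi\xi_1})=4P_1P_2\sin^2\pi\xi_1$. The same calculation applies at $z_2$, with $a=[\hat\chi^+,\chi^-]$. In view of (19), and since $b_j(\bar\theta)=\overline{b_j(\theta)}$, we obtain

$$|b_j(t\pm i\pi/2)|^2=b_j(t+i\pi/2)\,b_j(t-i\pi/2)=a^2-2c_ja+1.\tag{20}$$

To turn (18) and (20) into integral equations, we must exclude zeros.

*The functions $b_j$ have no zeros.* On the half-axis $x<z_1$ put $E=\mathrm{Re}(\phi_1\bar\phi_2)$. For $\theta=t+i\alpha$ with $|\alpha|\le\pi/2$,

$$E'=\cos\alpha\,\big[\cosh(t-\tfrac u2)|\phi_2|^2+\cosh(t+\tfrac u2)|\phi_1|^2\big]\ge2\cos\alpha\cosh t\;E.$$

Here we used $\cosh(t-\frac u2)\cosh(t+\frac u2)\ge\cosh^2t$. Thus $Ee^{-2x\,\mathrm{Re}\cosh\theta}$ is nondecreasing, and its limit at $-\infty$ is $1/2$. The mirror argument applies to $-\mathrm{Re}(\chi_1\bar\chi_2)$. By (19),

$$|b_j(\theta)\,e^{R\cosh\theta}|\ge\sin\pi\xi_j\quad(|\mathrm{Im}\,\theta|\le\pi/2),\qquad b_j(t)>0.\tag{21}$$

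*The function $A$ has no zeros.* By (18) and (21), $|A|\ge1$ on both edges of the strip $0\le\mathrm{Im}\,\theta\le\pi$. Replace $\xi$ by $\tau\xi$, with $0\le\tau\le1$. The function $A$ varies continuously, and by (16) it tends to one at the ends of the strip, uniformly in $\tau$. By the argument principle, its number of zeros does not depend on $\tau$. At $\tau=0$ we have $A\equiv1$, so this number is zero.

Therefore $a>0$, and $\ln|A|$ is a bounded harmonic function with boundary values $\frac12\ln(1+Y)$. Poisson's formula on the middle line gives

$$\ell:=\ln a=s*\ln(1+Y).$$

For $b_j$ we use the Herglotz representation in a strip [21]. It states that a function harmonic and bounded below in $|\alpha|<\pi/2$, and continuous in the closed strip, equals the Poisson integral of its boundary values plus $(C_+e^t+C_-e^{-t})\cos\alpha$, with $C_\pm\ge0$. By (21) it applies to $\ln|b_je^{R\cosh\theta}|$. With (20) it yields

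$$\ln b_j(t)=-R\cosh t+s*G_j(\ell)+C_+e^t+C_-e^{-t}.$$

By (17), $C_\pm\le|x_0-z_j|$ for every $x_0$ in the gap, so $C_\pm=0$. Analytic continuation gives (8), and $Y=b_1b_2$ gives (5). The Wronskians are continuous in $\xi$ and $\ell$ is uniformly bounded, so these formulas persist when some $\xi_j=1$.

By (16), $e^t\ell(t)\to F/8$ as $t\to+\infty$. Also $e^ts(t-t')$ increases to $e^{t'}/\pi$. Since $Y$ is even, this proves (6).

We now recover the potential at a point with $y>0$. At $\theta=t+i\pi/2$ we have $[\phi,\chi]=[\phi,\hat\phi]=1$, so $\chi-\hat\phi$ is a multiple of $\phi$. Taking the Wronskian on the gap with $\chi^-=\hat\phi^-$ determines the factor:

$$\chi-\hat\phi=-iQ(t)\,\phi.\tag{22}$$

Define

$$m=\sqrt2\,e^{-\kappa}e^{u\sigma_3/4}\times\begin{cases}\phi(\theta),&|\mathrm{Im}\,\theta|\le\pi/2,\\ \sigma_3\chi(\theta-i\pi),&\pi/2\le\mathrm{Im}\,\theta\le3\pi/2.\end{cases}$$

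By (15), $m$ is holomorphic in $\mu=-ie^\theta$ off the negative half-axis. By (12) and (13), it tends to $(1,1)^T$ as $\mu\to\infty$ and to $(e^{u/2},e^{-u/2})^T$ as $\mu\to0$. By (22), its jump at $\mu=-e^t$, upper value minus lower, is $-2\pi i\,w(t)\sigma_3m(e^t)$. Cauchy's formula gives

$$m(\mu)=\binom11+\int\frac{w(t)\,\sigma_3m(e^t)}{1+\mu e^{-t}}\,dt.\tag{23}$$

Let $\mathcal K_\pm$ have the kernels $w(t')/(1+e^{\pm(t-t')})$. They differ from the kernel of $\mathcal K$ by the factors $e^{\mp(t-t')/2}$, so all three have the same Fredholm series. The first component of (23) gives

$$(1-\mathcal K_+)m_1=1,\qquad e^{u/2}=1+\int wm_1\,dt.$$

The sum $\mathcal K_++\mathcal K_-$ is the rank-one operator $|1\rangle\langle w|$. Therefore

$$1+\mathcal K_-=(1-\mathcal K_+)\big(1+|m_1\rangle\langle w|\big),$$

and taking determinants gives $\det(1+\mathcal K)=e^{u/2}\det(1-\mathcal K)$.

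It remains to show that $\det(1-\mathcal K)\ne0$. Suppose that $m_0=\mathcal K_+m_0$ with $m_0$ bounded, and extend $m_0$ to the cut plane by the integral in (23). The weight is smooth and rapidly decreasing, so the extension is bounded and has the same jump relation as $m_1$. The three functions

$$m_0(\mu)m_2(-\mu)+m_0(-\mu)m_2(\mu),$$
$$m_0(\mu)m_1(-\mu)-m_0(-\mu)m_1(\mu),$$
$$m_1(\mu)m_2(-\mu)+m_1(-\mu)m_2(\mu)$$

are bounded and have no jumps. By Liouville's theorem they equal $0$, $0$ and $2$. These identities force $m_0=0$. With evenness in $y$, this proves (9).

**Unique solvability of the integral equations.** Write (5) as $\ell=\mathcal N(\ell)$. On nonnegative functions, $\mathcal N$ increases with $\ell$ and $\xi_j$ and decreases with $R$. For $P=(R,\xi)$, let $\ell_P,Y_P$ be the solution just constructed, and let $g_P=s*G(\ell_P)$. By the continuity of $A$ and (16), $\ell_P$ and $g_P$ are continuous in $P$ in the uniform norm.

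Let $\tilde\ell,\tilde Y,\tilde g$ belong to any bounded nonnegative solution at $P_0=(R_0,\xi^0)$. We compare it with this family by Serrin's sweeping method, using

$$\ln Y_P-\ln\tilde Y=2(R_0-R)\cosh t+g_P-\tilde g.\tag{24}$$

Consider a segment of parameters ending at $P_0$, on which $R<R_0$ and $\xi_j\ge\xi_j^0$ except at the endpoint. If $Y_P\ge\tilde Y$ at one of its other points, then $\ell_P\ge\tilde\ell$ and $g_P\ge\tilde g$. So (24) is at least $2(R_0-R)>0$, and the inequality persists at nearby points. It is also a closed condition. Hence it holds on the whole segment, including $P_0$. The reverse inequality propagates in the same way when $R>R_0$ and $\xi=\xi^0$. We need a starting point for each.

As $R\to\infty$, (6) gives $\ell_P\le F/16\to0$. So $g_P$ stays bounded, and (24) gives $Y_P\le\tilde Y$ for large $R$.

For the other direction take $\xi=(1,1)$ and $R\to0$. By monotonicity $\ell_P\ge\mathcal N^n(0)$. This iterate tends locally uniformly to the constant $\ln a_n$, where

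$$a_0=1,\qquad a_{n+1}^2=1+(1+a_n)^2.$$

Since $a_n\to\infty$, we have $g_P\to\infty$ locally uniformly. Also $g_P\ge0$, so (24) is positive everywhere for small $R$.

Thus $\tilde Y=Y_{P_0}$. The iterates $\mathcal N^n(0)$ increase and are bounded by $\ell_P$. Their limit is a solution, hence equals $\ell_P$. The convergence is uniform by Dini's theorem and the decay of $\ell_P$. This proves (a), and shows that $Y$ decreases with $R$ and increases with $\xi_j$.

**Lemma 3.** *The solution $\ell$ is a real-analytic function of $(R,c_1,c_2)$, with values in $L^1\cap L^\infty$, on a neighbourhood of $(0,\infty)\times[-1,1)^2$.*

*Proof.* Near a solution, $\mathcal N$ is analytic in the parameters and in $\ell\in C_b(\mathbb R)$. Its derivative

$$\mathcal D\zeta=s*\Big(\frac Y{1+Y}\;s*(G'(\ell)\zeta)\Big)$$

is positive and compact, and $|\mathcal D\zeta|\le C\|\zeta\|_\infty/\cosh t$. We show that $1-\mathcal D$ is injective.

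By monotonicity, (6) and the Lipschitz bound of Lemma 1,

$$0\le\eta_\varepsilon:=(\ell_{R-\varepsilon}-\ell_R)/\varepsilon\le C/\cosh t.$$

Also $|\eta_\varepsilon'|\le\eta_\varepsilon$, because $|s'|\le s$. A subsequence therefore converges uniformly to a function $\eta$ with

$$\eta=\mathcal D\eta+\eta_0,\qquad\eta_0=s*\frac{2Y\cosh t}{1+Y}.$$

Both $\eta$ and $\eta_0$ lie between positive multiples of $1/\cosh t$. So $\mathcal D\eta\le q\eta$ for some $q<1$. If $\zeta=\mathcal D\zeta$, then $|\zeta|\le C\eta$, and iteration gives $|\zeta|\le Cq^n\eta$ for every $n$. Hence $\zeta=0$.

The analytic implicit function theorem now applies. The first equation in (5) gives analyticity in $L^1$ as well. ∎

We can now prove (7). Vary its right side, using

$$\delta(-\mathrm{Li}_2(-Y))=\ln(1+Y)\,\delta\ln Y$$

and the symmetry of $s$. By (5), the terms containing $\delta\ell$ cancel, and the $R$-derivative is $-F$. The right side of (7) tends to zero as $R\to\infty$, so it equals $W$. This completes the proof of Theorem 1.

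The same variation, with an integration by parts in $v$, gives

$$\frac{\partial W}{\partial c_j}=-\frac4\pi\int dt\int_0^{\ell(t)}\frac{dv}{\cosh v-c_j}.\tag{25}$$

**The phase transition in temperature.** Fix the physical distance between the cylinders, their charges and the salt concentration. Then $R$ is proportional to $T^{-1/2}$, and $\xi_j=T_j/T$. The interaction free energy per unit length of thin cylinders is

$$\Omega(T)=\frac{T^2}{4\pi e_0^2}\lim_{r_0\to0}W.$$

It is finite, and by Lemma 2 it does not depend on the profiles $f_j$.

**Theorem 2.** *The function $\Omega$ is continuously differentiable for $T>0$ and real-analytic except at $T_1$ and $T_2$. At these temperatures*

$$\Omega''(T_j+0)-\Omega''(T_j-0)=-\frac\nu{e_0^2}\int\tanh\frac{\ell(t)}2\,dt<0.\tag{26}$$

*Here $\ell$ solves (5) at $T=T_j$, with the parameters $\xi^*$. The factor $\nu$ is $1$ if $T_1\ne T_2$, and $2$ if $T_1=T_2$.*

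*Proof.* By (7) and Lemma 3, $W$ is analytic in $(R,c_1,c_2)$, including at $c_j=-1$. By Lemma 2 it must be evaluated at

$$c_j(T)=\begin{cases}\cos(\pi T_j/T),&T\ge T_j,\\-1,&T\le T_j.\end{cases}$$

This function is $C^1$ and analytic away from $T_j$, where its second derivative jumps by $\pi^2/T_j^2$. Each cylinder that reaches its threshold therefore contributes $\frac{\pi}{4e_0^2}\,\partial W/\partial c_j$ to the jump of $\Omega''$. At $c_j=-1$ the inner integral in (25) equals $\tanh(\ell/2)$. This gives (26), and the inequality is strict because $\ell>0$. ∎

The limit $r_0\to0$, which [2] also adopts for its nonlinear solutions, is essential. At a fixed positive radius the domain is independent of $T$ in physical coordinates, and the coefficients of (1), (2) are analytic in $T$. The map $u\mapsto\sinh u$ is analytic on $H^2$. The linearized Neumann operator is invertible, because its zeroth-order coefficient is a positive multiple of $\cosh u$. By the implicit function theorem, the potential, the force and the free energy functional of [2] are then analytic in $T$. This holds for one cylinder as well as for two.

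**Conclusion.** Formulas (5)–(9) solve the nonlinear Poisson–Boltzmann problem for two thin like-charged cylinders at every distance and charge. The interaction free energy needs no regularization and has a second-order transition at each Manning temperature, with the explicit jump (26). A transition of the order conjectured in [2] thus occurs, but its mechanism is counterion condensation rather than a passage between kinks and breathers. At finite radius there is no transition. Exact solutions for finite radius, for opposite charges and for more than two strands are not given here.
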